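\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\kk{\Bbbk}
\newcommand\yd{\mathcal{YD}}
\newcommand\M{\mathcal{M}}
\newcommand\W{\mathcal{W}}
\newcommand\cd{\mathrm{cd}}
\newcommand\cdgs{\mathrm{cd}_{\mathrm{GS}}}
\newcommand\co{\mathrm{co}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\title{Cohomological dimensions of universal cosovereign \\ Hopf algebras: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

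\begin{document}

\begin{abstract}
We determine both cohomological dimensions of the universal cosovereign Hopf algebra $H(F)$, for every invertible matrix $F$ of size at least $2$ over any field. The Hochschild dimension is always $3$. The Gerstenhaber-Schack dimension is $3$ if $H(F)$ is cosemisimple, and is infinite otherwise. For suitable complex $F$, we also find in $H(F)$ a cosemisimple Hopf subalgebra whose two dimensions are $3$ and $\infty$. This disproves the expected equality of the two dimensions for cosemisimple Hopf algebras, and the same example shows that the global dimension is not a monoidal invariant of cosemisimple Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

Two cohomological dimensions are attached to a Hopf algebra $A$ over a field $\kk$. The Hochschild cohomological dimension $\cd(A)$ is the projective dimension of $A$ as a bimodule. It agrees with the global dimension of $A$, and with the projective dimension of the trivial module $\kk_\varepsilon$. The Gerstenhaber-Schack cohomological dimension is
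$$\cdgs(A)=\sup\{m : \ \Ext^m_{\yd_A^A}(\kk,X)\neq 0 \text{ for some } X\in\yd_A^A\},$$
where $\yd_A^A$ is the category of Yetter-Drinfeld modules. Bichon \cite{bi16} proved that $\cd(A)\leq\cdgs(A)$, and that $\cdgs(A)$ depends only on the tensor category of $A$-comodules. He asked whether the two dimensions agree, and whether $\cd(A)$ is a monoidal invariant too.

This paper deals with the universal cosovereign Hopf algebras $H(F)$, $F\in{\rm GL}_n(\kk)$, $n\geq 2$, of \cite{bi01}, which include the coordinate algebras of the free unitary quantum groups. Over $\C$ the following is known (the terminology is explained in Section \ref{sec:ucha}).
\begin{enumerate}
\item The main theorem of \cite{bi18} gives $\cd(H(F))=3$ if $F$ is an asymmetry, and $\cdgs(H(F))=3$ if $F$ is generic.
\item The equality $\cd(H(F))=3$ was extended to generic $F$ in \cite{bi22}. For such $F$, Baraquin, Franz, Gerhold, Kula and Tobolski \cite{bfgkt} built a free Yetter-Drinfeld resolution of length $3$, starting from the resolutions of \cite{cht,bi13}. They note that, by \cite[Proposition 4.3]{bi23}, their results on Hochschild cohomology hold for all normalizable $F$.
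\end{enumerate}
These arguments pass through the quantum group of a bilinear form, and do not reach non-normalizable matrices. They also leave $\cdgs(H(F))$ undetermined whenever $H(F)$ is not cosemisimple. We remove all restrictions on $F$ and $\kk$ (Theorem \ref{thm:main}):
$$\cd(H(F))=3, \qquad \cdgs(H(F))=\begin{cases} 3 & \text{if $H(F)$ is cosemisimple,}\\ \infty & \text{otherwise.}\end{cases}$$

The non-normalizable case also bears on the two general questions. For cosemisimple $A$, the equality $\cd(A)=\cdgs(A)$ holds if $S^4=\id$ \cite{bi18} or if $\cdgs(A)$ is finite \cite{bi22}, and in \cite{bi22} it is expected to hold always. Monoidal invariance of $\cd$ holds when both dimensions are finite \cite{bi22,rz,bi26}. Zhu \cite{zhu} showed that it fails in general, using Hopf algebras that are not cosemisimple. We show that both questions have a negative answer for cosemisimple complex Hopf algebras (Theorem \ref{thm:counter}). For instance, if $F={\rm diag}(2,2,-1)$, then $H(F)$ has a cosemisimple Hopf subalgebra $B$ with
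$$\cd(B)=3,\qquad \cdgs(B)=\infty,$$
and $B$ is monoidally equivalent to a Hopf algebra of infinite global dimension, which comes from the supergroup ${\rm OSp}(1|2)$.

Section \ref{sec:ucha} states the main theorem, and Section \ref{sec:yd} collects what we need on Yetter-Drinfeld modules. In Section \ref{sec:comod} we describe the associated graded algebra of $H(F)$, and show that the category of comodules has global dimension $0$ or $\infty$. In Section \ref{sec:res} we give a free Yetter-Drinfeld resolution valid for every $F$, and deduce the main theorem and the bialgebra cohomology of $H(F)$. The counterexample occupies Section \ref{sec:compare}.

\medskip

\textbf{Notations and conventions.} The field $\kk$ is arbitrary, except in Section \ref{sec:compare}. Modules and comodules over a Hopf algebra $A$ are right ones, and we use Sweedler's notation. We write $\M^A$ for the category of comodules, $\Hom^A$ for its morphisms, and $V^{\co}$ for the coinvariants of $V$. A character $\chi$ of $A$ defines a module $\kk_\chi$. The matrix units are $E_{ij}$, and $G^{-t}=(G^{-1})^t$ for a scalar matrix $G$.

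\section{Universal cosovereign Hopf algebras}\label{sec:ucha}

Let $n\geq2$ and $F\in{\rm GL}_n(\kk)$. The algebra $H(F)$ is presented by the entries of two $n\times n$ matrices $u,v$ and the relations
\begin{equation}\label{eq:rel}
uv^t=I_n,\qquad v^tu=I_n,\qquad vFu^t=F,\qquad u^tF^{-1}v=F^{-1}.
\end{equation}
It is a Hopf algebra in which $u$ and $v$ are multiplicative matrices (that is, $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$, and likewise for $v$), with $S(u)=v^t$ and $S(v)=Fu^tF^{-1}$. Rescaling $F$ does not change $H(F)$.

One calls $F$ an \emph{asymmetry} if it has the form $E^tE^{-1}$, and \emph{normalizable} if $\tr(F)$ and $\tr(F^{-1})$ are both zero or both nonzero. Choose $q$ in an algebraic closure of $\kk$ with $(q+q^{-1})^2=\tr(F)\tr(F^{-1})$. We call $F$ \emph{generic} if
$$[m]=q^{m-1}+q^{m-3}+\cdots+q^{1-m}\neq0 \quad\text{for all } m\geq1.$$
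Over $\C$ this is the usual notion: $F$ is normalizable and $q$ is not a root of unity of order $\geq3$. In characteristic $p$ it means that $\tr(F)\tr(F^{-1})$ is transcendental over $\mathbb F_p$.

\begin{theorem}\label{thm:main}
Let $\kk$ be a field and let $F\in{\rm GL}_n(\kk)$, $n\geq2$.
\begin{enumerate}
\item We have $\cd(H(F))=3$.
\item If $F$ is generic, then $H(F)$ is cosemisimple and $\cdgs(H(F))=3$.
\item If $F$ is not generic, then $H(F)$ is not cosemisimple and $\cdgs(H(F))=\infty$.
\end{enumerate}
\end{theorem}

The cosemisimplicity criterion is due to Bichon \cite{bi07} in characteristic zero. We recover it along the way.

Two characters of $H(F)$ will be used. They are defined by
$$\Phi(u)=F^t,\quad \Phi(v)=F^{-1},\qquad \chi(u)=(F^{-t})^2,\quad \chi(v)=F^2.$$
Thus $\chi=\Phi^{-2}$ for the convolution product. Checking on generators gives $S^2=\Phi^{-1}*\id*\Phi$. Hence $S$ is bijective and
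\begin{equation}\label{eq:chi}
S^2(a_{(1)})\chi(a_{(2)})=\chi(a_{(1)})S^{-2}(a_{(2)}) \quad \text{for all } a.
\end{equation}

\section{Yetter-Drinfeld modules and Gerstenhaber-Schack cohomology}\label{sec:yd}

Here $A$ is any Hopf algebra with bijective antipode.

\subsection{Free Yetter-Drinfeld modules}
An object of $\yd_A^A$ is a module and comodule $X$ in which the coaction of $x\cdot a$ is $x_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})x_{(1)}a_{(3)}$. This category has enough injectives, and Gerstenhaber-Schack cohomology is $H^*_{\rm GS}(A,X)=\Ext^*_{\yd_A^A}(\kk,X)$ \cite{tai}. Bialgebra cohomology is $H^*_b(A)=H^*_{\rm GS}(A,\kk)$.

For a comodule $V$, the free Yetter-Drinfeld module $V\boxtimes A$ is the free module $V\otimes A$ with coaction
$$x\otimes a\longmapsto x_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})x_{(1)}a_{(3)}.$$
The functor $-\boxtimes A$ is left adjoint to the forgetful functor \cite{bi13}. Both are exact, so
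\begin{equation}\label{eq:adj}
\Ext^*_{\yd_A^A}(V\boxtimes A,X)\simeq\Ext^*_{\M^A}(V,X).
\end{equation}
We also recall \cite[Theorem 5.6, Corollary 5.7]{bi16}: for Hopf algebras $A$ and $L$,
\begin{equation}\label{eq:inv}
\M^A\simeq^\otimes\M^L\quad\Longrightarrow\quad \cd(L)\leq\cdgs(L)=\cdgs(A).
\end{equation}

\subsection{Rotation and coinvariants}
For a multiplicative matrix $z\in M_n(A)$, let $X_z$ be the space $M_n(\kk)$ with coaction $E_{ij}\mapsto\sum_{k,l}E_{kl}\otimes S(z_{ik})z_{lj}$. This is $W^*\otimes W$, where $W$ is the comodule with matrix $z$. A scalar matrix $Q$ is coinvariant in $X_z$ if and only if $S(z)^tQz^t=Q$. We identify $X_z\boxtimes A$ with $M_n(A)$, writing $P$ for $\sum E_{ij}\otimes P_{ij}$.

\begin{lemma}\label{lem:rot}
The following are morphisms of Yetter-Drinfeld modules:
\begin{enumerate}
\item $X_z\boxtimes A\to X_{G^{-1}zG}\boxtimes A$, $P\mapsto G^tPG^{-t}$, for $G\in{\rm GL}_n(\kk)$;
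\item $\theta_z: X_{S(z)^t}\boxtimes A\to X_z\boxtimes A$, $Q\mapsto (S(z)Q)^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first map comes from a change of basis in $W$. The second is $A$-linear, so it is enough to check colinearity on the elements $E_{ji}$. The coaction sends $\theta_z(E_{ji})=\sum_kE_{ik}\otimes S(z_{kj})$ to
$$\sum_{k,l,p,r,s}E_{rl}\otimes S(z_{ps})\otimes S^2(z_{sj})S(z_{ir})z_{lk}S(z_{kp})=\sum_{r,s}\theta_z(E_{sr})\otimes S^2(z_{sj})S(z_{ir}),$$
and the coaction of $E_{ji}$ in $X_{S(z)^t}$ is $\sum_{r,s}E_{sr}\otimes S^2(z_{sj})S(z_{ir})$.
\end{proof}

\begin{lemma}\label{lem:coinv}
Let $\chi$ be a character of $A$ satisfying \eqref{eq:chi}. For any comodule $V$, the map $\id\otimes\chi$ sends $(V\boxtimes A)^{\co}$ into $V^{\co}$.
\end{lemma}

\begin{proof}
Let $\sum x\otimes a$ be coinvariant, so that $\sum x_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})x_{(1)}a_{(3)}=\sum x\otimes a\otimes1$. Applying the map $x\otimes a\otimes b\mapsto \chi(a_{(2)})\,x\otimes S^2(a_{(1)})bS^{-1}(a_{(3)})$ gives
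$$\sum\chi(a)\,x_{(0)}\otimes x_{(1)}=\sum x\otimes S^2(a_{(1)})\chi(a_{(2)})S^{-1}(a_{(3)}).$$
By \eqref{eq:chi}, the right side is $\sum x\otimes\chi(a_{(1)})S^{-2}(a_{(2)})S^{-1}(a_{(3)})=\sum\chi(a)\,x\otimes1$.
\end{proof}

\section{Comodules over $H(F)$}\label{sec:comod}

From now on $A=H(F)$. Proposition \ref{prop:pbw} below is a coordinate-free counterpart of the monomial bases used in \cite{bi07,chi}. The use of the comodules $\nabla(w)$ and of heredity ideals \cite{cps} follows the approach of Raedschelders and Van den Bergh \cite{rvdb} to Manin's Hopf algebras.

\subsection{Cups and caps}
Consider words in two letters $\alpha,\beta$, and put $\bar\alpha=\beta$, $\bar\beta=\alpha$. Let $V_\alpha$ and $V_\beta$ be the comodules with bases $(\alpha_i)$, $(\beta_i)$ and coactions $\alpha_j\mapsto\sum_i\alpha_i\otimes u_{ij}$, $\beta_j\mapsto\sum_i\beta_i\otimes v_{ij}$. For a word $w$, let $V_w$ be the corresponding tensor product, with $V_\emptyset=\kk$. The relations \eqref{eq:rel} say exactly that the maps $c_\gamma:\kk\to V_{\gamma\bar\gamma}$ and $e_\gamma:V_{\gamma\bar\gamma}\to\kk$ given by
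\begin{align*}
c_\alpha(1)&=\sum_i\alpha_i\otimes\beta_i, & e_\alpha(\alpha_i\otimes\beta_j)&=(F^{-1})_{ij},\\
c_\beta(1)&=\sum_{i,j}F_{ij}\,\beta_i\otimes\alpha_j, & e_\beta(\beta_i\otimes\alpha_j)&=\delta_{ij}
\end{align*}
are colinear. They satisfy
\begin{equation}\label{eq:zigzag}
e_\alpha c_\alpha=\tr(F^{-1}),\quad e_\beta c_\beta=\tr(F),\quad (1\otimes e_{\bar\gamma})(c_\gamma\otimes1)=\id_{V_\gamma}=(e_\gamma\otimes1)(1\otimes c_{\bar\gamma}).
\end{equation}
In particular both duals of $V_w$ are isomorphic to $V_{\bar w}$, where $\bar w$ is obtained by reversing $w$ and exchanging the two letters.

Let $I(w)$ be the set of $i$ such that the letters of $w$ in positions $i$ and $i+1$ differ, and let $w_i$ be the word obtained by deleting these two letters. Tensoring the above maps with identities gives \emph{cups} $c_i:V_{w_i}\to V_w$ and \emph{caps} $e_i:V_w\to V_{w_i}$. Put $N_w=\bigoplus_{i\in I(w)}V_{w_i}$, collect these maps into $c:N_w\to V_w$ and $e:V_w\to N_w$, and define comodules
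$$\nabla(w)=V_w/\im c,\qquad K(w)=\ker e.$$
Then $\bigoplus_w\nabla(w)$ is an algebra, namely the quotient of the tensor algebra of $V_\alpha\oplus V_\beta$ by the ideal generated by $c_\alpha(1)$ and $c_\beta(1)$.

If $i,j\in I(w)$ and $j\geq i+2$, the two cups can be inserted in either order: $c_ic_{j-2}=c_jc_i$. The resulting elements $(c_{j-2}y,-c_iy)\in V_{w_i}\oplus V_{w_j}$ of $\ker c$ will be called \emph{commutation relations}.

\begin{lemma}\label{lem:lin}
Let $w$ be a word and $\gamma$ a letter.
\begin{enumerate}
\item If $w$ does not begin with $\bar\gamma$, then $V_\gamma\otimes\nabla(w)=\nabla(\gamma w)$. If $w=\bar\gamma w'$, then $c_\gamma$ induces an exact sequence of comodules
$$0\to\nabla(w')\overset{\jmath}\longrightarrow V_\gamma\otimes\nabla(w)\longrightarrow\nabla(\gamma w)\to0.$$
\item For $0\neq x\in V_\gamma$, left multiplication by $x$ is injective from $\nabla(w)$ to $\nabla(\gamma w)$.
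\item The kernel of $c:N_w\to V_w$ is spanned by the commutation relations.
\end{enumerate}
\end{lemma}

\begin{proof}
All of (1) follows from the definitions, except the injectivity of $\jmath$. We prove this together with (2) by induction on $|w|$. Only the case $w=\bar\gamma w'$ needs an argument. Write $c_\gamma(1)=\sum_ix_i\otimes y_i$, where $(x_i)$ and $(y_i)$ are bases and $x_1=x$. Then $\jmath(r)=\sum_ix_i\otimes y_ir$. If $\jmath(r)=x\otimes s$, then $y_2r=0$. So $r=0$ by induction, and $s=0$. This proves both claims.

We prove (3) by induction too. Let $w=\gamma w''$ and $(x_i)\in\ker c$. Suppose $1\in I(w)$, so that $w''=\bar\gamma w'$. Projecting $\sum c_i(x_i)=0$ to $V_\gamma\otimes\nabla(w'')$ shows that $\jmath$ kills the class of $x_1$. Hence $x_1$ is a sum of images of cups in $V_{w'}$, and after subtracting commutation relations we have $x_1=0$. In all cases we are reduced to an element of $V_\gamma\otimes\ker(N_{w''}\to V_{w''})$, to which the induction hypothesis applies.
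\end{proof}

As a statement on vector spaces, the lemma uses only that $n\geq2$ and that the tensors $c_\gamma(1)$ are nondegenerate. It therefore holds also for the transposes of the caps and the spaces
$$\nabla'(w)=V_w^*/\im e^*=K(w)^*.$$
In terms of the dual bases $(\alpha'_i)$ and $(\beta'_i)$, the algebra $\bigoplus_w\nabla'(w)$ is defined by the relations $\sum(F^{-1})_{ij}\alpha'_i\beta'_j=0$ and $\sum\beta'_i\alpha'_i=0$.

\subsection{The degree filtration}
For $f\in V_w^*$ and $x\in V_w$, let $[f,x]=f(x_{(0)})x_{(1)}\in A$ be the corresponding coefficient. Thus $u_{ij}=[\alpha'_i,\alpha_j]$ and $v_{ij}=[\beta'_i,\beta_j]$. The coefficients of the $V_w$ with $|w|\leq m$ span a finite-dimensional subcoalgebra $A_m$, and these subspaces filter the algebra $A$. We put $A_{-1}=0$.

\begin{proposition}\label{prop:pbw}
Taking coefficients induces isomorphisms of bicomodules
$$\bigoplus_{|w|=m}\nabla'(w)\otimes\nabla(w)\simeq A_m/A_{m-1}.$$
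In the associated graded algebra ${\rm gr}A$, left multiplication by $u_{ij}$ is $\alpha'_i\otimes\alpha_j$, and left multiplication by $v_{ij}$ is $\beta'_i\otimes\beta_j$.
\end{proposition}

\begin{proof}
The free algebra on the $u_{ij},v_{ij}$ is $\bigoplus_wV_w^*\otimes V_w$. The ideal of relations is spanned by the elements $\varphi^*(f)\otimes x-f\otimes\varphi(x)$, with $\varphi$ a cup or a cap. So our map is well defined, surjective, and compatible with products and coactions. Moreover $A^*$ is the space of families $(g_w)\in\prod_w\End(V_w)$ that are \emph{compatible}, meaning that they commute with all cups and caps. Such a family takes the value $f(g_wx)$ on $[f,x]$.

We claim that a compatible family defined on the words of length $<m$ extends to the words of length $m$. Fix $w$ of length $m$, and let $g=\bigoplus_ig_{w_i}\in\End(N_w)$. By Lemma \ref{lem:lin}(3) and its transposed version, $g$ preserves $\ker c$ and $\im e$. It also commutes with $ec$. Indeed, by \eqref{eq:zigzag}, the map $e_jc_i$ is a scalar if $i=j$, is the identity if $|i-j|=1$, and otherwise is a cap followed by a cup, both between shorter words. Define $g_w$ on $\im c$ by $g_wc=cg$. Then $eg_w=ge$ holds on $\im c$. Since $g$ preserves $\im e$, we can define $g_w$ on a complement of $\im c$ so that this identity holds there too. This proves the claim.

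Now take arbitrary elements
$$h_w\in(\nabla'(w)\otimes\nabla(w))^*=\Hom(\nabla(w),K(w))\subset\End(V_w),\qquad|w|=m.$$
Together with $0$ on the shorter words, they form a compatible family. By the claim it extends to an element of $A^*$, which vanishes on $A_{m-1}$. So the transpose of our map is surjective, and our map is injective.
\end{proof}

\subsection{A vanishing theorem}

\begin{lemma}\label{lem:pair}
For every word $w$, the composite $K(w)\subset V_w\to\nabla(w)$ is nonzero.
\end{lemma}

\begin{proof}
We may extend scalars and assume $\kk$ algebraically closed. Let $w=\gamma_1\cdots\gamma_m$. As $n\geq2$, we can choose successively nonzero forms $f_i\in V_{\gamma_i}^*$ with $(f_i\otimes f_{i+1})c_{\gamma_i}=0$ for $i\in I(w)$. Then $f=\bigotimes f_i$ factors through $\nabla(w)$. Let $Z\subset\prod_i\mathbb P(V_{\gamma_i})$ be defined by the equations $e_{\gamma_i}(x_i\otimes x_{i+1})=0$, $i\in I(w)$. It is an iterated projective bundle, hence irreducible, and it maps onto each factor. So the open subsets $\{f_i(x_i)\neq0\}$ of $Z$ are nonempty and have a common point. This gives $x=\bigotimes x_i\in K(w)$ with $f(x)\neq0$.
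\end{proof}

\begin{proposition}\label{prop:nabla}
For every word $w$ we have $\End^A(\nabla(w))=\kk$ and $\Ext^i_{\M^A}(\kk,\nabla(w))=0$ for $i>0$. If $w\neq\emptyset$, then $\nabla(w)^{\co}=0$.
\end{proposition}

\begin{proof}
Comodules over $A_m$ are left modules over $\Gamma_m=A_m^*\subset\prod_{|w|\leq m}\End(V_w)$. By Proposition \ref{prop:pbw}, the kernel of the surjection $\Gamma_m\to\Gamma_{m-1}$ is $J=\bigoplus_{|w|=m}J_w$, where $J_w=K(w)\otimes\nabla(w)^*\subset\End(V_w)$.

Let $|w|=m$. Lemma \ref{lem:pair} gives $x\in K(w)$ and $f\in\nabla(w)^*$ with $f(x)=1$. Then $p=x\otimes f\in J_w$ is an idempotent, and
$$\Gamma_mp=K(w)\otimes f,\qquad p\Gamma_m=x\otimes\nabla(w)^*,\qquad p\Gamma_mp=\kk p,\qquad\Gamma_mp\Gamma_m=J_w.$$
Hence $\nabla(w)\simeq(p\Gamma_m)^*$ is an injective $\Gamma_m$-module with endomorphism algebra $\kk$. If $m\geq1$, then $p$ kills the trivial comodule, so $\nabla(w)^{\co}=0$.

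These formulas also show that $J^2=J$ and that $J$ is a projective left $\Gamma_m$-module. For any $\Gamma_{m-1}$-module $N$ we get $\Hom_{\Gamma_m}(J,N)=0$, and therefore $\Ext^{i}_{\Gamma_m}(\Gamma_{m-1},N)=0$ for $i>0$. Using free resolutions over $\Gamma_{m-1}$, we see that $\Ext_{\Gamma_m}^*$ and $\Ext_{\Gamma_{m-1}}^*$ agree on $\Gamma_{m-1}$-modules. This holds for every $m\geq 1$, so $\Ext^i_{\Gamma_r}(\kk,\nabla(w))=0$ for all $r\geq|w|$ and $i>0$.

Finally, $\Ext^*_{\M^A}(\kk,\nabla(w))$ is the cohomology of the cobar complex $\nabla(w)\otimes A^{\otimes*}$. This is the increasing union of the cobar complexes $\nabla(w)\otimes A_r^{\otimes*}$, which are exact in positive degrees.
\end{proof}

A \emph{cup vector} in $V_w$ is the image of $1\in V_\emptyset$ under a composite of cups.

\begin{corollary}\label{cor:van}
For all words $w,w'$ and all $i>0$ we have $\Ext^i_{\M^A}(V_w,V_{w'})=0$. The space $V_w^{\co}$ is spanned by the cup vectors.
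\end{corollary}

\begin{proof}
We show, by induction on $|s|$, that for all words $s,t$ we have $\Ext^{i}_{\M^A}(\kk,V_s\otimes\nabla(t))=0$ for $i>0$, and that $(V_s\otimes\nabla(t))^{\co}$ is spanned by the images of the cup vectors of $V_{st}$. For $s=\emptyset$ this is Proposition \ref{prop:nabla}. Let $s=s'\gamma$. By Lemma \ref{lem:lin}, $V_s\otimes\nabla(t)$ maps onto $V_{s'}\otimes\nabla(\gamma t)$. The kernel is either zero or of the form $V_{s'}\otimes\nabla(t')$, embedded by a cup. The vanishing follows. Given a coinvariant, we can subtract images of cup vectors so that it lies in the kernel, and there we use the induction hypothesis again.

To conclude, take $t=\emptyset$ and use $\Ext^i_{\M^A}(V_w,V_{w'})\simeq\Ext^i_{\M^A}(\kk,V_{w'\bar w})$.
\end{proof}

\subsection{The global dimension of the category of comodules}
For a finite-dimensional comodule $V$, put $\Phi_V(x)=x_{(0)}\Phi(x_{(1)})$ and $\dim_\Phi V=\tr(\Phi_V)$. This dimension is additive on exact sequences and multiplicative on tensor products. We have $\dim_\Phi V_\alpha=\tr(F)$ and $\dim_\Phi V_\beta=\tr(F^{-1})$. Write $D(w)=\dim_\Phi\nabla(w)$. Lemma \ref{lem:lin} gives
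\begin{equation}\label{eq:dim}
D(\gamma\bar\gamma w)=D(\gamma)D(\bar\gamma w)-D(w).
\end{equation}
Call $w$ \emph{split} if $V_w\to\nabla(w)$ has a colinear section. The empty word is split. The next lemma is a form of the Jones-Wenzl recursion \cite{wen}.

\begin{lemma}\label{lem:jw}
If $w$ is split and $D(w)\neq0$, then $\alpha w$ and $\beta w$ are split.
\end{lemma}

\begin{proof}
It is enough to split $V_\gamma\otimes\nabla(w)\to\nabla(\gamma w)$, so we may assume $w=\bar\gamma w'$. Put $U=\nabla(w')$. The projection $\pi:V_{\bar\gamma}\otimes U\to\nabla(w)$ has a colinear section $s$. By Proposition \ref{prop:nabla}, the endomorphism
$$(e_\gamma\otimes1)(1\otimes s)\,\jmath=(e_\gamma\otimes1)(1\otimes s\pi)(c_\gamma\otimes1)$$
of $U$ is a scalar $\lambda$. The definitions give $e_\gamma(1\otimes f)c_\gamma=\tr(\Phi_{V_{\bar\gamma}}f)$ for every linear endomorphism $f$ of $V_{\bar\gamma}$. Therefore
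$$\lambda\dim_\Phi U=\tr(\Phi_{V_{\bar\gamma}\otimes U}\,s\pi)=D(w)\neq0.$$
So $\lambda\neq0$, and the exact sequence of Lemma \ref{lem:lin}(1) splits.
\end{proof}

Let $\W$ be a set of words stable under the deletions $w\mapsto w_i$, and let $A_\W$ be the span of the coefficients of the $V_w$, $w\in\W$. Filter $A_\W$ by the length of $w\in\W$. The $m$-th quotient is an image of $\bigoplus_{w\in\W,|w|=m}\nabla'(w)\otimes\nabla(w)$, and is isomorphic to it by Proposition \ref{prop:pbw}.

\begin{lemma}\label{lem:coss}
If $A_\W$ is a Hopf subalgebra of $A$, $\emptyset\in\W$, and all words in $\W$ are split, then $A_\W$ is cosemisimple.
\end{lemma}

\begin{proof}
As right comodules, the quotients of the filtration are finite direct sums of comodules $\nabla(w)$, $w\in\W$. These are direct summands of the $V_w$, so by Corollary \ref{cor:van} there are no nontrivial extensions between them. Hence each term of the filtration is a direct summand of the next one. This yields a colinear map $h:A_\W\to\kk$ with $h(1)=1$, that is, a Haar integral.
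\end{proof}

\begin{theorem}\label{thm:dich}
If $F$ is generic, then $A$ is cosemisimple. Otherwise, for every $m\geq1$ there is a finite-dimensional comodule $W$ with $\Ext^m_{\M^A}(\kk,W)\neq0$.
\end{theorem}

\begin{proof}
We first check that $F$ is generic if and only if $D(w)\neq0$ for all $w$. If $[2]=0$, then $D(\alpha)D(\beta)=0$ and both conditions fail. Suppose $[2]\neq0$. For an alternating word $w$ of length $m$ ending in $\gamma$, the recursion \eqref{eq:dim} gives $D(w)=[m+1]$ if $m$ is even, and $D(w)=[m+1]D(\gamma)/[2]$ if $m$ is odd. For an arbitrary word, $D(w)$ is the product of the values of $D$ on the maximal alternating pieces of $w$. The equivalence follows.

If $F$ is generic, all words are split by Lemma \ref{lem:jw}, and Lemma \ref{lem:coss} applies.

Otherwise, take $w$ of minimal length with $D(w)=0$, and put $U=\nabla(w)$. By Lemma \ref{lem:jw} the word $w$ is split, so $T=U^*\otimes U$ is a direct summand of $V_{\bar ww}$. Let $(x_i)$ be a basis of $U$. Since $S^2=\Phi^{-1}*\id*\Phi$, the injection
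$$\iota:\kk\to T,\qquad1\mapsto\sum_ix_i^*\otimes\Phi_U(x_i)$$
is colinear. The space $\Hom^A(T,\kk)\simeq\End^A(U)$ is spanned by the evaluation map, whose value on $\iota(1)$ is $D(w)=0$. So every colinear map $T\to\kk$ vanishes on $\iota(1)$.

Put $Q=T/\iota(\kk)$. The $m$-th tensor power of the complex $\kk\to T$ gives an exact sequence
$$0\to\kk\to T^{\oplus m}\to(T^{\otimes2})^{\oplus\binom m2}\to\cdots\to T^{\otimes m}\to Q^{\otimes m}\to0,$$
whose first map has components $\pm\iota$. By Corollary \ref{cor:van}, this resolution of $Q^{\otimes m}$ computes $\Ext^*_{\M^A}(Q^{\otimes m},\kk)$. Hence
$$\Ext^m_{\M^A}(Q^{\otimes m},\kk)={\rm coker}\big(\Hom^A(T^{\oplus m},\kk)\to\Hom^A(\kk,\kk)\big)=\kk,$$
and $W=(Q^{\otimes m})^*$ has the required property.
\end{proof}

\section{A free Yetter-Drinfeld resolution}\label{sec:res}

\subsection{The resolution}
For $P\in M_n(A)$, put
$$\tau(P)=uP^t,\qquad\sigma(P)=(Fu^tPF^{-1})^t.$$
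Both maps are morphisms $X_u\boxtimes A\to X_v\boxtimes A$, by Lemma \ref{lem:rot}. Indeed, $\tau$ is the inverse of $\theta_u:Q\mapsto(v^tQ)^t$. Also $S(v)^t=F^{-t}uF^t$, and $\sigma(P)=\theta_v(FPF^{-1})$.

\begin{theorem}\label{thm:res}
For every $F\in{\rm GL}_n(\kk)$, $n\geq 2$, the sequence
$$0\to(\kk\boxtimes A)^{2}\overset{d_3}\longrightarrow X_u\boxtimes A\overset{d_2}\longrightarrow X_u\boxtimes A\overset{d_1}\longrightarrow\kk\boxtimes A\overset{\varepsilon}\longrightarrow\kk\to0$$
is an exact sequence of Yetter-Drinfeld modules over $A=H(F)$, where
$$d_1(P)=\sum_{i,j}(u_{ij}-\delta_{ij})P_{ij},\qquad d_2=\id-\tau^{-1}\sigma,\qquad d_3(a,b)=Fa+F^{-1}vb.$$
\end{theorem}

\begin{proof}
\emph{Step 1: the maps are morphisms.} They are $A$-linear, and $d_2$ is colinear by the above. The maps $E_{ij}\mapsto u_{ij}$ and $E_{ij}\mapsto\delta_{ij}$ from $X_u$ to $\kk\boxtimes A$ are colinear, and so is $d_1$. By \eqref{eq:rel}, the matrices $F\in X_u$ and $F^{-t}\in X_v$ are coinvariant, and
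$$\tau(F)=uF^t=\sigma(F),\qquad\tau(F^{-1}v)=F^{-t}=\sigma(F^{-1}v).$$
Hence $F^{-1}v$ is coinvariant, $d_3$ is colinear, and $d_2d_3=0$.

\emph{Step 2: $\im d_1=\ker\varepsilon$ and $\ker d_1=\im d_2$.} We use Fox calculus. Write $A=\mathcal F/\mathcal I$, where $\mathcal F$ is the free algebra on the $u_{ij},v_{ij}$. The augmentation ideal $\mathcal F^+$ is a free right $\mathcal F$-module on the elements $u_{ij}-\delta_{ij}$ and $v_{ij}-\delta_{ij}$. So $\mathcal F^+/\mathcal F^+\mathcal I=M_n(A)^2$, and the projection onto $\mathcal F^+/\mathcal I=\ker\varepsilon$ is
$$\partial(P,Q)=\sum(u_{ij}-\delta_{ij})P_{ij}+\sum(v_{ij}-\delta_{ij})Q_{ij}.$$
Its kernel $\mathcal I/\mathcal F^+\mathcal I$ is generated, as a right module, by the classes of the defining relations. These are computed from $xy-\varepsilon(xy)=(x-\varepsilon(x))y+\varepsilon(x)(y-\varepsilon(y))$. The $(i,j)$ entries of the four relations \eqref{eq:rel} give, in order,
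$$(\tau^{-1}(E_{ji}),E_{ji}),\quad(E_{ij},\tau(E_{ij})),\quad(E_{ji}F,\sigma(E_{ji}F)),\quad(F^{-1}vE_{ji},\sigma(F^{-1}vE_{ji})).$$
So $\ker\partial$ is the sum of the graphs of $\tau$ and $\sigma$. The map $(P,Q)\mapsto P-\tau^{-1}(Q)$ identifies the quotient of $M_n(A)^2$ by the graph of $\tau$ with $M_n(A)$. It turns $\partial$ into $d_1$, and it sends the graph of $\sigma$ onto $\im d_2$.

\emph{Step 3: $\ker d_2\subset\im d_3$.} The equation $\tau(P)=\sigma(P)$ reads
\begin{equation}\label{eq:ker}
\sum_ku_{jk}P_{ik}=\sum_{l,r,s}F_{il}\,u_{rl}P_{rs}(F^{-1})_{sj}\qquad\text{for all }i,j.
\end{equation}
We claim that a homogeneous solution of degree $m$ in ${\rm gr}A$ has the form $F\zeta+F^{-1}v\zeta'$, with $\zeta$ of degree $m$ and $\zeta'$ of degree $m-1$. Granting this, any $P\in\ker d_2\cap M_n(A_m)$ is congruent modulo $\im d_3$ to an element of $\ker d_2\cap M_n(A_{m-1})$, and we conclude by induction.

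By Proposition \ref{prop:pbw}, it is enough to prove the claim when all $P_{ik}$ lie in $\nabla'(w)\otimes\nabla(w)$ for a single word $w$. Put $\tilde\alpha_i=\sum_lF_{il}\alpha_l$ and
$$x_i=\sum_k(1\otimes\alpha_k)P_{ik},\qquad y_j=\sum_{r,s}(F^{-1})_{sj}(\alpha'_r\otimes1)P_{rs}.$$
Then \eqref{eq:ker} becomes $(\alpha'_j\otimes1)x_i=(1\otimes\tilde\alpha_i)y_j$. This element lies in
$$\big(\alpha'_j\nabla'(w)\otimes\nabla(\alpha w)\big)\cap\big(\nabla'(\alpha w)\otimes\tilde\alpha_i\nabla(w)\big)=\alpha'_j\nabla'(w)\otimes\tilde\alpha_i\nabla(w),$$
so it equals $(\alpha'_j\otimes\tilde\alpha_i)\zeta_{ij}$ for some $\zeta_{ij}\in\nabla'(w)\otimes\nabla(w)$. Lemma \ref{lem:lin}(2) gives $x_i=(1\otimes\tilde\alpha_i)\zeta_{ij}$ and $y_j=(\alpha'_j\otimes1)\zeta_{ij}$. By the same lemma, $\zeta=\zeta_{ij}$ depends neither on $j$ nor on $i$.

The solution $F\zeta$ has the same $x_i$ and $y_j$ as $P$. After subtracting it, we may assume that all $x_i$ and $y_j$ vanish. Regard $P$ as the element $\sum_{i,k}\alpha'_i\otimes\alpha_k\otimes P_{ik}$ of
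$$\big(V_\alpha^*\otimes\nabla'(w)\big)\otimes\big(V_\alpha\otimes\nabla(w)\big),$$
after reordering the factors. The vanishing says that $P$ lies in the tensor product of the kernels of the two multiplication maps, to $\nabla'(\alpha w)$ and to $\nabla(\alpha w)$. By Lemma \ref{lem:lin}(1), either $P=0$, or $w=\beta w'$ and there is $\zeta'\in\nabla'(w')\otimes\nabla(w')$ with
$$P_{ik}=\sum_l(F^{-1})_{il}(\beta'_l\otimes\beta_k)\zeta'=(F^{-1}v)_{ik}\zeta'.$$
This proves the claim.

\emph{Step 4: $d_3$ is injective.} If $d_3(a,b)=0$, then $v_{1j}b=-(F^2)_{1j}a$ for all $j$. Choose $0\neq\lambda\in\kk^n$ with $\sum_j(F^2)_{1j}\lambda_j=0$, so that $(\sum_j\lambda_jv_{1j})b=0$. On ${\rm gr}A$, left multiplication by $\sum_j\lambda_jv_{1j}$ is $\beta'_1\otimes\sum_j\lambda_j\beta_j$, which is injective by Lemma \ref{lem:lin}(2). So $b=0$, and then $a=0$.
\end{proof}

\subsection{From comodule cohomology to Gerstenhaber-Schack cohomology}
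Let $\mathcal P_*\to\kk$ denote the above resolution. We have $\chi(F^{-1}v)=F$. Therefore, if $Y$ is a vector space on which $A$ acts through $\chi$, every $A$-linear map $g:M_n(A)\to Y$ satisfies
\begin{equation}\label{eq:top}
g(d_3(1,0))=g(d_3(0,1)).
\end{equation}

\begin{proposition}\label{prop:summand}
For every comodule $W$ and every $m\geq0$, the space $\Ext^m_{\M^A}(\kk,W)$ is a direct summand of $H^{m+3}_{\rm GS}(A,W\boxtimes A)$.
\end{proposition}

\begin{proof}
If $I$ is an injective comodule, then $I\boxtimes A$ is an injective comodule. Indeed, it is filtered by the subcomodules $I\otimes A_r$, whose successive quotients are sums of comodules $K(w)^*\otimes I\otimes\nabla(w)$ by Proposition \ref{prop:pbw}. These are injective, because finite-dimensional comodules have duals on both sides. So the filtration splits, and a direct sum of injective comodules is injective.

Let $W\to I^*$ be an injective resolution in $\M^A$. Then $I^*\boxtimes A$ is a resolution of $W\boxtimes A$. By \eqref{eq:adj}, we have $\Ext^i_{\yd_A^A}(\mathcal P_p,I^r\boxtimes A)=0$ for $i>0$. Hence $H^*_{\rm GS}(A,W\boxtimes A)$ is the total cohomology of the double complex
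$$C^{p,r}=\Hom_{\yd_A^A}(\mathcal P_p,I^r\boxtimes A),\qquad0\leq p\leq3.$$
Its last column is $C^{3,r}=((I^r\boxtimes A)^{\co})^2$. Consider the maps
\begin{align*}
(I^r)^{\co}&\to C^{3,r}, & x&\mapsto(x\otimes1,0),\\
C^{3,r}&\to(I^r)^{\co}, & (z_1,z_2)&\mapsto(\id\otimes\chi)(z_1-z_2).
\end{align*}
The second is well defined by Lemma \ref{lem:coinv}. Both commute with the differential coming from $I^*$, and the second kills the image of $C^{2,r}$ by \eqref{eq:top}. Extending the second map by zero on the other columns, we obtain chain maps $(I^*)^{\co}[-3]\to{\rm Tot}\,C\to(I^*)^{\co}[-3]$ whose composite is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The modules $\mathcal P_p$ are free, so $\cd(A)\leq3$. By \eqref{eq:top}, the $A$-linear map $\mathcal P_3\to\kk_\chi$, $(a,b)\mapsto\chi(a)$, does not factor through $d_3$. So $\Ext^3_A(\kk_\varepsilon,\kk_\chi)\neq0$ and $\cd(A)=3$.

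If $F$ is generic, then $A$ is cosemisimple by Theorem \ref{thm:dich}. The $\mathcal P_p$ are then projective in $\yd_A^A$ by \eqref{eq:adj}, so $\cdgs(A)\leq3$. Equality follows from Proposition \ref{prop:summand} with $m=0$ and $W=\kk$.

If $F$ is not generic, Theorem \ref{thm:dich} shows that $A$ is not cosemisimple. Together with Proposition \ref{prop:summand}, it gives nonzero Gerstenhaber-Schack cohomology in arbitrarily high degrees. \qed

\medskip

The resolution also gives the bialgebra cohomology, which was computed for generic complex $F$ in \cite{bfgkt,bi23}.

\begin{corollary}
The dimensions of $H^p_b(H(F))$ for $p=0,1,2,3$ are $1,1,1,2$ if $\tr(F)=\tr(F^{-1})=0$, and $1,1,0,1$ otherwise. The higher groups vanish.
\end{corollary}

\begin{proof}
We have $X_u=V_{\beta\alpha}$. By \eqref{eq:adj} and Corollary \ref{cor:van}, the complex $\Hom_{\yd_A^A}(\mathcal P_*,\kk)$ computes $H_b^*(A)$. The space $\Hom_{\yd_A^A}(X_u\boxtimes A,\kk)\simeq\End^A(V_\alpha)$ is spanned by $P\mapsto\varepsilon(\tr P)$, and $\varepsilon(\tau^{-1}\sigma(P))=F\varepsilon(P)F^{-1}$. So the complex is $\kk\overset0\to\kk\overset0\to\kk\to\kk^2$, with last map $(\tr(F),\tr(F^{-1}))$.
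\end{proof}

\section{Relations between cohomological dimensions}\label{sec:compare}

In this section $\kk=\C$. We now use a non-normalizable matrix to separate the two dimensions in the cosemisimple case.

\begin{theorem}\label{thm:counter}
Let $F\in{\rm GL}_n(\C)$ satisfy $\tr(F^{-1})=0$ and $\tr(F)\neq0$, for example $F={\rm diag}(2,2,-1)$. Let $B$ be the Hopf subalgebra of $H(F)$ generated by the products $v_{ij}u_{kl}$.
\begin{enumerate}
\item $B$ is cosemisimple and $\cd(B)=3$.
\item There is a cosemisimple Hopf algebra $L$ with $\M^B\simeq^\otimes\M^L$ and $\cd(L)=\infty$.
\item $\cdgs(B)=\infty$.
\end{enumerate}
\end{theorem}

We rescale $F$ so that $\tr(F)=1$. The sets $\W_0=\{(\beta\alpha)^j : j\geq0\}$ and $\W_1=\{\alpha(\beta\alpha)^j : j\geq0\}$ are stable under deletions. Since $V_{\beta\alpha}$ is self-dual, $A_{\W_0}$ is a Hopf subalgebra, and it equals $B$. The space $M=A_{\W_1}$ is a right $B$-module.

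\subsection{Cosemisimplicity and Hochschild dimension}

\begin{proposition}\label{prop:B}
The Hopf algebra $B$ is cosemisimple, and $\cd(B)=3$.
\end{proposition}

\begin{proof}
We have $D(\alpha)=1$ and $D(\beta)=0$, so \eqref{eq:dim} gives
$$D((\beta\alpha)^j)=(-1)^j,\qquad D(\alpha(\beta\alpha)^j)=(-1)^j(j+1).$$
None of these numbers is zero. By Lemma \ref{lem:jw}, the words $\emptyset,\alpha,\beta\alpha,\alpha\beta\alpha,\dots$ are all split, and $B$ is cosemisimple by Lemma \ref{lem:coss}.

Next we show that $A$ is a projective right $B$-module. Left multiplication by $u$ on column vectors is an isomorphism of right $B$-modules $B^n\to M^n$, with inverse given by $v^t$. So $M$ is projective.

By taking its longest suffix in $\W_0\cup\W_1$, we write each word uniquely as $st$, where either $t\in\W_0$ and $s$ does not end in $\alpha$, or $t\in\W_1$ and $s$ does not end in $\beta$. No cup or cap straddles the junction of $s$ and $t$. Hence $\nabla(st)=\nabla(s)\otimes\nabla(t)$, and likewise for $\nabla'$. Choose subspaces $G_s\subset A_{|s|}$ mapping isomorphically onto $\nabla'(s)\otimes\nabla(s)$. The multiplication map
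$$\Big(\bigoplus_{s\text{ not ending in }\alpha}G_s\otimes B\Big)\oplus\Big(\bigoplus_{s\text{ not ending in }\beta}G_s\otimes M\Big)\longrightarrow A$$
is right $B$-linear and filtered. By Proposition \ref{prop:pbw} its associated graded map is bijective, so it is an isomorphism. Thus $A$ is projective over $B$.

It follows that $\mathcal P_*$ is a projective resolution of $\C_\varepsilon$ over $B$, and $\cd(B)\leq3$. Suppose that the map $(a,b)\mapsto\chi(a)$ equals $gd_3$ for some $B$-linear $g:M_n(A)\to\C_\chi$. Then $g(F)=1$. For $b\in M$, the entries of $F^{-1}vb$ lie in $B$, so
$$0=g(F^{-1}vb)=\sum_{i,j}g(E_{ij})\,\chi\big((F^{-1}v)_{ij}b\big)=g(F)\chi(b)=\chi(b).$$
This is impossible, since $u_{ij}\in M$ and $\chi(u)$ is invertible. Hence $\Ext^3_B(\C_\varepsilon,\C_\chi)\neq0$.
\end{proof}

\subsection{The supergroup ${\rm OSp}(1|2)$}
Let $G={\rm OSp}(1|2)$ be the connected algebraic supergroup with Lie superalgebra $\mathfrak{osp}(1|2)$ and even part ${\rm SL}_2$. Its finite-dimensional representations are the finite-dimensional $\mathfrak{osp}(1|2)$-supermodules. Let $\mathcal S$ be the tensor category of those on which $-1\in{\rm SL}_2$ acts as the parity operator, with even morphisms. We use the following classical facts.
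\begin{itemize}
\item The representations of $G$ are completely reducible \cite{dh}. The simple objects of $\mathcal S$ are $W_0=\C,W_1,W_2,\dots$, with $\dim W_j=2j+1$ and $W_1\otimes W_j\simeq W_{j-1}\oplus W_j\oplus W_{j+1}$ for $j\geq1$. The remaining simple representations of $G$ are the parity shifts of the $W_j$. See \cite[Section 5.5]{kok}.
\item As a superalgebra, $\mathcal O(G)\simeq\mathcal O({\rm SL}_2)\otimes\Lambda(\C^2)$, where $\Lambda(\C^2)$ is the exterior algebra \cite{mas}.
\end{itemize}

The bosonization $L'=\mathcal O(G)\rtimes\C\mathbb Z_2$ is an ordinary Hopf algebra whose tensor category of comodules is that of the representations of $G$. Let $L\subset L'$ be the Hopf subalgebra spanned by the coefficients of the objects of $\mathcal S$. It is cosemisimple, and $\mathcal S$ is its category of finite-dimensional comodules.

\begin{lemma}\label{lem:L}
We have $\cd(L)=\infty$.
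\end{lemma}

\begin{proof}
The algebra $L'$ is a free module over a subalgebra $\C[\xi]/(\xi^2)\subset\Lambda(\C^2)$. Over this subalgebra, $\C_\varepsilon$ has infinite projective dimension. So $\cd(L')=\infty$.

Let $g$ generate $\mathbb Z_2$. It is the coefficient of the odd trivial representation, so the list of simple representations gives $L'=L\oplus Lg$ and $gLg=L$. Thus $L'$ is a skew group algebra of $\mathbb Z_2$ over $L$. Since $2$ is invertible, $L$ and $L'$ have the same global dimension \cite[Theorem 7.5.6]{mr}.
\end{proof}

We compare $\M^B$ and $\mathcal S$ through Frobenius algebra objects $(X,\mu,\eta,\delta,\phi)$, with product $\mu$, unit $\eta$, coproduct $\delta$ and counit $\phi$, such that
\begin{equation}\label{eq:frob}
\mu\delta=0,\qquad\phi\eta=1.
\end{equation}
By \eqref{eq:zigzag}, one such object in $\M^B$ is $R=V_{\beta\alpha}$, with
$$\mu=1\otimes e_\alpha\otimes1,\qquad\eta=c_\beta,\qquad\delta=1\otimes c_\alpha\otimes1,\qquad\phi=e_\beta.$$

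There is also one in $\mathcal S$, which appears in the work of Khovanov, Ostrik and Kononov \cite[Section 5.5]{kok}. Let $\Lambda$ be the exterior algebra on $\xi_1,\xi_2$, and put $\omega=\xi_1\xi_2$. The two odd derivations $(1+\omega)\partial/\partial\xi_i$ generate an action of $\mathfrak{osp}(1|2)$, for which
$$\Lambda=\C1\oplus{\rm span}(\xi_1,1+\omega,\xi_2)\simeq W_0\oplus W_1.$$
Let $\phi$ be the projection onto the first summand, so that $\phi(1)=1$ and $\phi(\omega)=-1$. The invariant form $\phi(xy)$ is nondegenerate, with copairing
$$\kappa=\xi_1\otimes\xi_2-\xi_2\otimes\xi_1-1\otimes\omega-\omega\otimes1-\omega\otimes\omega.$$
So $\Lambda$ is a Frobenius algebra in $\mathcal S$, with $\delta(x)=(x\otimes1)\kappa$. Since $\mu(\kappa)=2\omega-2\omega=0$, it satisfies \eqref{eq:frob}.

\begin{proposition}\label{prop:equiv}
There is an equivalence of linear tensor categories $\M^B\simeq^\otimes\M^L$ sending $R$ to $\Lambda$.
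\end{proposition}

\begin{proof}
Put $U_j=\nabla((\beta\alpha)^j)$. Since $B$ is cosemisimple, two applications of Lemma \ref{lem:lin}(1) give
$$R\otimes U_0\simeq U_0\oplus U_1,\qquad R\otimes U_j\simeq U_{j-1}\oplus U_j^{\oplus2}\oplus U_{j+1}\quad(j\geq1).$$
The same rules describe $\Lambda\otimes W_j$. As $U_j^{\co}=0$ for $j\geq1$, we get
\begin{equation}\label{eq:count}
\dim\Hom^B(\C,R^{\otimes r})=\dim\Hom_{\mathcal S}(\C,\Lambda^{\otimes r})\qquad\text{for all } r\geq0.
\end{equation}

Let $\mathcal T$ be the strict linear monoidal category freely generated by a Frobenius algebra $X$ satisfying \eqref{eq:frob}. Its objects are the powers $X^{r}$, and $X$ is self-dual. There are linear monoidal functors $\Omega:\mathcal T\to\M^B$ and $\Omega':\mathcal T\to\mathcal S$ sending $X$ to $R$ and to $\Lambda$.

We first note that $\End_{\mathcal T}(X^0)=\C\id$. Call the morphisms $\eta,\delta$, tensored with identities, \emph{raising}, and the morphisms $\mu,\phi$, tensored with identities, \emph{lowering}. A raising morphism followed by a lowering one is either a scalar multiple of an identity or a lowering morphism followed by a raising one. This follows from the interchange law, the unit, counit and Frobenius axioms, and \eqref{eq:frob}. So any composite of generators is a multiple of one in which all lowering morphisms come first. From $X^0$ to $X^0$, the only such composite is the identity.

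A cup between powers of $R$ is the image under $\Omega$ of a raising morphism. By Corollary \ref{cor:van}, $\Omega$ therefore maps $\Hom_{\mathcal T}(X^0,X^r)$ onto $\Hom^B(\C,R^{\otimes r})$. By self-duality, $\Omega$ is full.

Let $x:X^0\to X^r$ satisfy $\Omega(x)\neq0$. By semisimplicity $\Omega(x)$ has a left inverse, which by fullness has the form $\Omega(y)$. The scalar $yx$ is then $1$, so $\Omega'(x)\neq0$. Thus $\ker\Omega'\subset\ker\Omega$ on $\Hom_{\mathcal T}(X^0,X^r)$. By \eqref{eq:count}, the two kernels coincide and $\Omega'$ is onto $\Hom_{\mathcal S}(\C,\Lambda^{\otimes r})$. By self-duality again, $\Omega$ and $\Omega'$ are both full and have the same kernel.

Every simple $B$-comodule is a summand of a power of $R$, and every simple object of $\mathcal S$ is a summand of a power of $\Lambda$. So the category of finite-dimensional $B$-comodules and $\mathcal S$ are both tensor equivalent to the completion of $\mathcal T/\ker\Omega$ under finite direct sums and direct summands. The resulting equivalence extends to all comodules.
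\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Part (1) is Proposition \ref{prop:B}. Part (2) follows from Lemma \ref{lem:L} and Proposition \ref{prop:equiv}. Part (3) follows from (2) and \eqref{eq:inv}.
\end{proof}

\begin{remark}
Theorem \ref{thm:counter} shows that neither the hypothesis $S^4=\id$ in the comparison theorem of \cite{bi18} nor the finiteness hypotheses in the cosemisimple theorems of \cite{bi22} can simply be omitted. It does not settle the two questions for compact quantum groups. Indeed, the simple $B$-comodule $U_1$ satisfies $\tr(\Phi_{U_1})\tr(\Phi_{U_1}^{-1})=1$, whereas for a compact quantum group this product would be at least $(\dim U_1)^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bfgkt} I. Baraquin, U. Franz, M. Gerhold, A. Kula, M. Tobolski, Free resolutions for free unitary quantum groups and universal cosovereign Hopf algebras, arXiv:2309.07767.

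\bibitem{bi01} J. Bichon, Cosovereign Hopf algebras, \emph{J. Pure Appl. Algebra} 157 (2001).

\bibitem{bi07} J. Bichon, Co-representation theory of universal co-sovereign Hopf algebras, \emph{J. Lond. Math. Soc.} 75 (2007).

\bibitem{bi13} J. Bichon, Hochschild homology of Hopf algebras and free Yetter-Drinfeld resolutions of the counit, \emph{Compos. Math.} 149 (2013).

\bibitem{bi16} J. Bichon, Gerstenhaber-Schack and Hochschild cohomologies of Hopf algebras, \emph{Doc. Math.} 21 (2016).

\bibitem{bi18} J. Bichon, Cohomological dimensions of universal cosovereign Hopf algebras, \emph{Publ. Mat.} 62 (2018); arXiv:1611.02069.

\bibitem{bi22} J. Bichon, On the monoidal invariance of the cohomological dimension of Hopf algebras, \emph{C. R. Math.} 360 (2022); arXiv:2102.02479.

\bibitem{bi23} J. Bichon, Bialgebra cohomology and exact sequences, arXiv:2309.10434.

\bibitem{bi26} J. Bichon, Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case, arXiv:2602.12731.

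\bibitem{chi} A. Chirvasitu, Grothendieck rings of universal quantum groups, \emph{J. Algebra} 349 (2012).

\bibitem{cps} E. Cline, B. Parshall, L. Scott, Finite-dimensional algebras and highest weight categories, \emph{J. Reine Angew. Math.} 391 (1988).

\bibitem{cht} B. Collins, J. H\"artel, A. Thom, Homology of free quantum groups, \emph{C. R. Math.} 347 (2009).

\bibitem{dh} D. \v Z. Djokovi\'c, G. Hochschild, Semisimplicity of $2$-graded Lie algebras II, \emph{Illinois J. Math.} 20 (1976).

\bibitem{kok} M. Khovanov, V. Ostrik, Y. Kononov, Two-dimensional topological theories, rational functions and their tensor envelopes, arXiv:2011.14758.

\bibitem{mas} A. Masuoka, The fundamental correspondences in super affine groups and super formal groups, \emph{J. Pure Appl. Algebra} 202 (2005).

\bibitem{mr} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

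\bibitem{rvdb} T. Raedschelders, M. Van den Bergh, The Manin Hopf algebra of a Koszul Artin-Schelter regular algebra is quasi-hereditary, \emph{Adv. Math.} 305 (2017).

\bibitem{rz} W. Ren, R. Zhu, Gorenstein homological invariants and monoidal model categories of Hopf algebras, arXiv:2601.20249.

\bibitem{tai} R. Taillefer, Injective Hopf bimodules, cohomologies of infinite dimensional Hopf algebras and graded-commutativity of the Yoneda product, \emph{J. Algebra} 276 (2004).

\bibitem{wen} H. Wenzl, On sequences of projections, \emph{C. R. Math. Rep. Acad. Sci. Canada} 9 (1987).

\bibitem{zhu} R. Zhu, Artin-Schelter Gorenstein property of Hopf Galois extensions, arXiv:2501.02828.

\end{thebibliography}

\end{document}
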